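\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\sC}{\mathcal C}\newcommand{\sV}{\mathcal V}
\newcommand{\sE}{\mathcal E}\newcommand{\sL}{\mathcal L}
\newcommand{\sI}{\mathcal I}\newcommand{\sje}{\mathcal{JE}}
\newcommand{\fh}{\mathfrak h}\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Hom}{Hom}
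\DeclareMathOperator{\End}{End}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A Torelli theorem in sharp codimension for
Jacobian elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a complex Jacobian elliptic surface with non-constant
$j$-invariant, geometric genus $h$ and irregularity $q$. Put
$\chi=h+1-q$ and let $T(X)$ be the transcendental part of $H^2(X,\Q)$.
\begin{enumerate}
\item If $h\ge 2q+2$, then the unpolarized Hodge structure $T(X)$
determines $X$ outside a countable union of subvarieties of codimension
at least $4\chi$ in moduli.
\item This bound is attained by the surfaces with a section of order $2$.
\item Whenever $h\ge q+3$, the very general member of any family with
enough moduli is determined up to isogeny by $T(X)$. The singular fibres
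are arbitrary.
\item The global Torelli theorem, for polarized integral Hodge
structures, is false when $q\ge1$ and $2\le\chi\le4$.
\end{enumerate}
The main tool is a normal function attached to a pair of surfaces with
the same periods. We show that its derivative has a kernel, and that
this forces an isogeny.
\end{abstract}

\section{Introduction}\label{intro}

Let $per:\mathcal M\to D/\Gamma$ be the period map of a moduli space of
complex projective varieties. The \emph{generic Torelli theorem} asserts
that $per$ is injective away from an unspecified proper subvariety, and
the \emph{global Torelli theorem} asserts that nothing need be removed.
Between the two lies the problem of finding the codimension of the set
of varieties that are not determined by their Hodge structures. This
paper treats that problem for elliptic surfaces.

By a \emph{Jacobian elliptic surface} we mean a smooth, relatively
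minimal elliptic surface $f:X\to C$ with a chosen section. Write $h$ for
its geometric genus and $q$ for its irregularity, and put
$$\chi=h+1-q,\qquad N=10\chi+2q-2.$$
We always have $\chi>0$, so that $C$ has genus $q$. Let $\sje$ be the
moduli space of such surfaces with given $h$ and $q$ and with
non-constant $j$-invariant. All types of singular fibre are allowed. The
dimension of $\sje$ is $N$.

Chakiris \cite{C1} proved generic Torelli when $q=0$ and $h\ge2$, and
Shepherd-Barron \cite{SB} proved it when $h\ge q+3$ and $4h>5(q-1)$.
Both theorems concern the polarized integral Hodge structure on
$H^2_{prim}(X)$, the orthogonal complement of the section and a fibre,
and neither bounds the exceptional set. Infinitesimal Torelli holds on
$\sje$ when $\chi\ge2$ \cite{Sa}, \cite{K2}, but variational Torelli
fails \cite{CD}. The period map is known not to be injective for
surfaces with multiple fibres \cite{C2}, for some surfaces with constant
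$j$ \cite{K1}, and when $h=q=1$ \cite{I}, \cite{EGW}. In the last case
Alexeev and Zhang \cite{AZ} have computed its degree.

For curves there is a result in positive codimension, due to Marcucci,
Naranjo and Pirola \cite{MNP} and extending \cite{BP}. If $g>3c+4$, then
the Jacobian of a very general curve in a subvariety of codimension $c$
in $\mathcal M_g$ is isogenous to no other Jacobian. We prove a result
of this kind for elliptic surfaces, with the optimal constant.

\begin{definition}
$T(X)$ is the smallest sub-Hodge structure of $H^2(X,\Q)$ whose
complexification contains $H^{2,0}(X)$. A \emph{partner} of $X\in\sje$
is a Jacobian elliptic surface $X'$, with the same $h$ and $q$ and with
any $j$-invariant, such that $T(X')\cong T(X)$ as unpolarized rational
Hodge structures. We call $X$ \emph{ambiguous} if it has a partner that
is not isomorphic to $X$. Two surfaces are \emph{isogenous} if their
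generic fibres are isogenous under some identification of their base
curves.
\end{definition}

Here is the main result. Over $\PP^1$ it applies to every $h\ge2$.

\begin{theorem}\label{main}
Assume that $h\ge2q+2$. Let $\sI\subset\sje$ be the locus of surfaces
with a section of order $2$.
\begin{enumerate}
\item The ambiguous surfaces lie in a countable union of subvarieties of
codimension at least $4\chi$.
\item $\sI$ is irreducible of codimension $4\chi$ and its general member
is ambiguous.
\item The ambiguous surfaces outside $\sI$ lie in a countable union of
subvarieties of codimension at least $4\chi+\frac12(h-2q-2)$.
\end{enumerate}
\end{theorem}

For example, a component of the Noether--Lefschetz locus has codimension
at most $h<4\chi$, so its very general member is determined by $T(X)$.

We deduce Theorem \ref{main} from a statement about arbitrary families.
This needs only the weaker assumption
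\begin{equation}\label{range}
h\ge q+3\quad\text{or}\quad(h,q)=(2,0).
\end{equation}
Let $r(X)$ be the number of fibre components that do not meet the
section, and put
$$n=n(X)=N-r(X),\qquad k=2q+2+\max(h,2q+2).$$

\begin{theorem}\label{families}
Assume \eqref{range}. Let $X$ be a very general point of an irreducible
subvariety of $\sje$ of dimension $d$. If $2d>n(X)+k$, then every
partner of $X$ is isogenous to $X$.
\end{theorem}

This applies to many loci of large codimension. The semistable surfaces
with a given configuration of fibres have $n$ moduli, by Riemann's
existence theorem. So over $\PP^1$ generic Torelli holds, up to isogeny,
for every semistable configuration with at least $3\chi+4$ singular
fibres. The strict inequality in Theorem \ref{families} cannot in
general be relaxed (Remark \ref{sharp}).

\begin{corollary}\label{polarized}
Assume \eqref{range}. Suppose that $X\in\sje$ lies outside a certain
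countable union of subvarieties of dimension at most $(N+k)/2$. If $X'$
is a partner of $X$ and $T(X')$ is Hodge isometric to $T(X)$, then
$X'\cong X$.
\end{corollary}

We have $N-k=\min(9h-10q+6,\,10h-12q+4)$, which is positive throughout
the ranges of \cite{C1} and \cite{SB}. So the corollary contains their
generic Torelli theorems. Some exceptional set is unavoidable, even for
integral Hodge structures.

\begin{theorem}\label{false}
\begin{enumerate}
\item If $q\ge1$ and $2\le\chi\le4$, then there are non-isomorphic
$X_1,X_2\in\sje$ and a Hodge isometry $H^2(X_1,\Z)\to H^2(X_2,\Z)$ that
preserves the classes of the section and of a fibre.
\item If $q=0$ and $h\ge2$, then there are non-isomorphic
$X_1,X_2\in\sje$ whose integral transcendental lattices are Hodge
isometric.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{families} starts from Shepherd-Barron's
discovery that the critical values of $j$ diagonalize the derivative of
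the period map. Section \ref{derivative} gives the form of this that we
need. We then recover $C$ from quadrics, as is done in \cite{SB} and
\cite{MNP}. The passage from $C$ to $X$ is different from that in
\cite{SB} and uses no degeneration. If two surfaces over $C$ have the
same periods of holomorphic forms, then the difference between their
periods of forms of the third kind is a normal function. Its derivative
has a kernel (Section \ref{normal}). An argument of Ax--Schanuel type
shows that this is impossible unless the surfaces are isogenous (Section
\ref{isogeny}). The examples in Theorem \ref{false}(1) adapt Donagi's
tetragonal construction \cite{Do}.

Two questions are left open. When $q+3\le h<2q+2$ our bound on the
codimension of the ambiguous surfaces is $5h-6q+2$, and we do not know
whether $4\chi$ is correct there. Nor do we know whether the period map
of $H^2_{prim}(X,\Z)$ is injective on $\sje$ when $q=0$ and $h\ge2$.

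\section{Preliminaries on forms and families}\label{prelim}

Standard references for the next three paragraphs are \cite{CZ},
\cite{Mi} and \cite{Z}. Let $\V$ be the local system $R^1f_*\Q$ on the
locus of smooth fibres and put $\sV=\V\otimes\mathcal O$. This has a
connexion $\nabla$ and a symplectic form $\langle\ ,\ \rangle$. The line
bundle $L=f_*\omega_{X/C}$ has degree $\chi$ and extends the Hodge
sub-bundle of $\sV$. Write $K=K_C$, and write $\iota$ for the inclusion
of any dense open subset of a curve. Then
$$H=H^1(C,\iota_*\V)$$
is the orthogonal complement in $H^2(X,\Q)$ of the section and the fibre
components. It contains $T(X)$ and has dimension $n+2h$. Its
$(2,0)$-part is $F=H^0(C,K+L)$.

A meromorphic $\sV$-valued $1$-form $\alpha$ is \emph{of the second
kind} if near each $a\in C$ it equals $\nabla s_a$ with $s_a$
meromorphic. It then has a class $[\alpha]\in H_\C$, which vanishes
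exactly when $\alpha=\nabla s$ for a global meromorphic section $s$. By
Stokes' theorem the cup product of two such classes is, up to a non-zero
constant that we suppress,
\begin{equation}\label{cup}
([\alpha],[\beta])=\sum_{a\in C}\Res_a\langle s_a,\beta\rangle .
\end{equation}

Let $z$ be a local co-ordinate. The \emph{periods} of a section of $\sV$
are its coefficients in a flat frame on a sector. Call a meromorphic
form $s\,dz$ \emph{regular} at $z=0$ if the periods of $s$ are
$O(|z|^{\varepsilon-1})$ for some $\varepsilon>0$. Integration from $0$
then gives a primitive with periods $O(|z|^\varepsilon)$. On a minimal
Weierstrass model the generator $dx/y$ of $L$ has periods
$\mathrm{const}\cdot\Delta^{-1/12}\eta(\tau)^2(1,\tau)$. By Kodaira's
table, in a suitable frame $|\Delta^{-1/12}\eta^2|$ is comparable to
$|z|^{-\kappa}$ with $0\le\kappa\le5/6$, and $\tau=O(|\log|z||)$. Hence
an $L$-valued form is regular if and only if it is a holomorphic section
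of $K+L$. These estimates are locally uniform in families where the
Kodaira types are constant.

Now consider a family of surfaces in $\sje$ over a smooth irreducible
variety $Y$, with base curves $\sC\to Y$. We replace $Y$ by dense open
subsets and finite \'etale covers without comment. So the points of the
curves $C_y$ where the fibre is singular or $j$ is ramified form
disjoint sections $a$ of $\sC\to Y$, which we call \emph{special}. Along
each of them the Kodaira type and the ramification index $e=e(a)$ of $j$
are constant, and the function $t_a=j(a)$ on $Y$ either is constant or
avoids $0,1728,\infty$.

Call $a$ \emph{mobile} if $t_a$ is not constant. The fibre over a mobile
point is either smooth, when we put $\delta=0$, or of type $I_0^*$, when
we put $\delta=\frac12$. Define
$$\mu_a=e-1+2\delta\ge1,\qquad Z=\sum_{a\ \mathrm{mobile}}\mu_a\,a,$$
and put $\mu_a=0$ at all other points. For the universal family $Z$ is
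the ramification divisor of \cite{SB}.

Call the family \emph{effective} if $Y\to\sje$ is generically finite.
Along a fibre of the map $(t_a)$ the cover $j:C_y\to\PP^1$ and the local
system $\V$ are locally constant, and therefore so is the surface. So
for an effective family we can assume that $v\mapsto(v(t_a))_a$ is
injective on each tangent space of $Y$. In particular $\dim Y\le\deg Z$.

\begin{lemma}\label{degZ}
Put $\nu_a=2$ if the fibre over $a$ is of type $I_m^*$, $II^*$, $III^*$
or $IV^*$, put $\nu_a=1$ if it is any other singular fibre, and put
$\nu_a=0$ if it is smooth. Then
$$\deg Z\le 2q-2-2\chi+\sum\nu_a\le n.$$
\end{lemma}
\begin{proof}
Let $g_4,g_6$ be the Weierstrass coefficients. Then
$w=2g_4\,dg_6-3g_6\,dg_4$ is a non-zero section of $K+10L$, which has
degree $N$, and $dj$ is a constant multiple of $g_4^2g_6w/\Delta^2$. So
$\ord_aw$ is $e-1$ or $e+4$ at the two kinds of mobile point, and for
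$m>0$ it is $m-1$ at a fibre $I_m$ and $m+4$ at a fibre $I_m^*$. At the
fibres $II,III,IV,I_0^*,IV^*,III^*,II^*$ the inequality
$\ord w\ge\ord g_4+\ord g_6-1$ gives the lower bounds $1,2,3,4,6,7,8$.
In every case $\ord_aw\ge\mu_a+c_a-\nu_a$, where $c_a$ is the Euler
number of the fibre. Since $\sum c_a=12\chi$, the first inequality
follows. The second holds because $r(X)\le\sum(c_a-\nu_a)$.
\end{proof}

\begin{lemma}\label{cyclic}
The surfaces in $\sje$ that have a cyclic isogeny of a given degree
$\ell\ge3$ depend on at most $4\chi+2q-2$ moduli.
\end{lemma}
\begin{proof}
Isogenous families have the same $\chi$ and the same number of moduli.
So by Lemma \ref{degZ} it is enough to find an isogenous surface with
$\sum\nu_a\le6\chi$. Note that $\nu_a\le c_a/2$ except at fibres $I_1$.

If $4\mid\ell$, then the quotient by the subgroup of order $2$ in the
kernel has all of its $2$-torsion rational. So it has no fibre $I_1$.
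Otherwise there is an isogeny $X\to X'$ of odd prime degree $p$. It
preserves additive reduction and matches fibres $I_m$ with fibres
$I_{pm}$, in one order or the other. So
$\nu_a+\nu'_a\le(c_a+c'_a)/2$ for all $a$, and one of $X,X'$ will do.
\end{proof}

\section{The derivative of the period map}\label{derivative}

Fix $y\in Y$ and put $C=C_y$ and $\Theta=T_yY$. For $v\in\Theta$ let
$\tilde v$ be the meromorphic lift of $v$ along $C$ that kills $j$. Near
a general point of $\sC$ the bundle $L$ has a generator $\lambda$ with
periods $(1,\tau)$, where $\tau$ is a function of $j$ alone. So the Lie
derivative along $\tilde v$ of a meromorphic $L$-valued relative
$1$-form $\alpha=g\,dj\otimes\lambda$ is
$$\sL_v\alpha=\tilde v(g)\,dj\otimes\lambda,$$
and this is again $L$-valued. Differentiation under the integral sign,
over cycles that avoid the poles and the special points, gives
\begin{equation}\label{GM}
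\nabla_v[\alpha]=[\sL_v\alpha].
\end{equation}
When we differentiate an element of $F$, we first extend it to a local
section over $Y$.

Near a point $a\in C$ choose a relative co-ordinate $z$ such that
$j=t_a+z^e$ or $j=z^{-e}$. If $a$ is not special we take $t_a$ constant
and $e=1$. Then $\tilde v=v_0+\zeta_{v,a}$, where $v_0$ is the
holomorphic lift that kills $z$ and
$$\zeta_{v,a}=-\frac{v(t_a)}{e\,z^{e-1}}\frac{\partial}{\partial z}
\ \text{ if $a$ is mobile},\qquad \zeta_{v,a}=0\ \text{ otherwise}.$$
If $\alpha$ is holomorphic near $a$, then its Lie derivative along $v_0$
is regular, by Cauchy's estimates on $Y$. So Cartan's formula gives
\begin{equation}\label{local}
\sL_v\alpha=(\text{a regular form})+\nabla(\zeta_{v,a}\alpha),
\end{equation}
where the contraction $\zeta_{v,a}\alpha$ is a meromorphic section of
$L$. At a mobile point $L$ has a generator $\lambda$ with periods
$z^{-\delta}(1,\tau)$, and $d\tau/dj\ne0$. If
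$\alpha=g\,dz\otimes\lambda$, then the periods of $\zeta_{v,a}\alpha$
are
\begin{equation}\label{periods}
-e^{-1}\,v(t_a)\,g\,z^{\delta-\mu_a}\,(1,\tau).
\end{equation}

Put $J=H^0(Z,(K+L)|_Z)$, so that $\dim J\le n$. For $\omega\in F$ let
$v\cdot\omega\in J$ be the element whose component at $a$ is
$v(t_a)\omega$.

\begin{lemma}\label{relations}
For $v_i\in\Theta$ and $\omega_i\in F$ the following are equivalent.
\begin{enumerate}
\item $\sum v_i\cdot\omega_i=0$ in $J$.
\item $\sum\sL_{v_i}\omega_i$ is holomorphic.
\item $\sum\nabla_{v_i}\omega_i\in F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $p_a=\sum\zeta_{v_i,a}\omega_i$. If (1) holds, then by
\eqref{periods} the periods of $p_a$ are $z^\delta$ times holomorphic
functions, so $\nabla p_a$ is regular. Conversely, if $\nabla p_a$ is
regular then $p_a$ has bounded periods, which forces the vanishing in
(1) at $a$. So (1) and (2) are equivalent by \eqref{local}. Clearly (2)
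implies (3).

Assume (3). Then $\sum\sL_{v_i}\omega_i=\omega+\nabla s$ with
$\omega\in F$ and $s$ meromorphic. Near $a$ the section $s-p_a$ has
bounded periods. If $\lambda$ generates $L$ at $a$, then the function
$\langle s,\lambda\rangle=\langle s-p_a,\lambda\rangle$ is
$O(|z|^{\varepsilon-1})$ and hence holomorphic. So $s$ defines an
element of $H^0(C,-L)=0$, which means that $s$ is $L$-valued. Now
$\nabla s$ is also $L$-valued and $j$ is not constant, so $s=0$.
\end{proof}

For $Q=\sum\omega_i\omega_i'\in\Sym^2F$ define a bilinear form on
$\Theta$ by
$$b_Q(u,v)=\sum(\nabla_u\omega_i,\nabla_v\omega_i').$$
The next result extends the orthogonality relations of \cite{SB}.

\begin{proposition}\label{yukawa}
There are linear functionals $\ell_a$ on $H^0(C,2K+2L)$ such that
$$b_Q(u,v)=\sum_{a\ \mathrm{mobile}}u(t_a)\,v(t_a)\,\ell_a(Q|_C).$$
If $\mu_a=1$, then $\ell_a$ is a non-zero multiple of evaluation at $a$.
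\end{proposition}
\begin{proof}
Apply \eqref{cup} to $\alpha=\sL_u\omega$ and $\beta=\sL_v\omega'$. Near
$a$ write $\alpha=\alpha_0+\nabla p$ and $\beta=\beta_0+\nabla p'$ as in
\eqref{local}, and let $s_0$ be the primitive of $\alpha_0$ with periods
$O(|z|^\varepsilon)$. The form $\langle s_0,\beta_0\rangle$ is
holomorphic. Since $\alpha,\beta,p,p'$ are all $L$-valued, we have
$\langle p,\beta\rangle=\langle\alpha,p'\rangle=0$. Therefore
$$\Res_a\langle s_0+p,\beta\rangle=\Res_a\langle s_0,\nabla p'\rangle
=-\Res_a\langle\alpha_0,p'\rangle=\Res_a\langle\nabla p,p'\rangle.$$
This vanishes unless $a$ is mobile. In that case, if
$\omega=g\,dz\otimes\lambda$ and $\omega'=g'\,dz\otimes\lambda$, then by
\eqref{periods} it equals
$$\pm\,e^{-1}\,u(t_a)\,v(t_a)\,
\Res_a\Big(gg'\,\frac{d\tau}{dj}\,\frac{dz}{z^{\mu_a}}\Big).\qedhere$$
\end{proof}

\begin{corollary}\label{isotropic}
Suppose that the family is effective and that $Q|_C$ vanishes at no more
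than $c$ of the mobile points. Then every subspace of $\Theta$ on which
$b_Q$ vanishes has dimension at most $(n+c)/2$.
\end{corollary}
\begin{proof}
Suppose that there are $m$ mobile points, of which $m_1$ have $\mu_a=1$.
Then $\Theta\subset\C^m$ and $b_Q$ is the restriction of a diagonal form
of rank at least $m_1-c$. An isotropic subspace has dimension at most
$m-(m_1-c)/2$, and $2m-m_1\le\deg Z\le n$.
\end{proof}

\section{Recovering $C$ and $L$ from the period data}\label{recover}

Sections \ref{recover}--\ref{isogeny} prove the following result. Its
hypotheses are in force throughout them, and primes refer to the second
family.

\begin{theorem}\label{technical}
Assume \eqref{range}. Suppose that $Y$ has dimension $d$ and carries an
effective family $X_y$ of surfaces in $\sje$ with $2d>n+k$. Suppose that
$X'_y$ is a second family of Jacobian elliptic surfaces over $Y$, with
the same $h$ and $q$ and with constant Kodaira types. Let $\Phi:H\to H'$
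be a morphism of rational variations of Hodge structure that maps $F$
isomorphically to $F'$. Then $X_y$ and $X'_y$ are isogenous for all $y$
in a dense open subset of $Y$.
\end{theorem}

\begin{lemma}\label{irreducible}
There is a rational subvariation $\T\subset H$ that contains $F$ and is
absolutely irreducible as a local system. Its rank is at least $d+2h$,
and exceeds half the rank of $H$.
\end{lemma}
\begin{proof}
By Deligne's theorem \cite[1.13]{D2}, $H_\C$ is a direct sum of complex
subvariations that are irreducible as local systems. Let $\T_1$ be a
summand that meets $F$ and let $\T_2$ be the sum of the others. Put
$F_i=F\cap\T_i$ and $h_i=\dim F_i$, so that $h_1+h_2=h$.

Suppose that $h_2>0$. The linear system $F_i$ has degree $h+q-1$, so it
has at most $h+q-h_i$ base points. Hence for general $\omega_i\in F_i$
the subspace $\Theta\cdot\omega_i$ of $J$ has dimension at least
$d-(h+q-h_i)$. If $v\cdot\omega_1=u\cdot\omega_2$, then
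$\nabla_v\omega_1-\nabla_u\omega_2\in F$ by Lemma \ref{relations}. The
two terms lie in $\T_1$ and $\T_2$, so each lies in $F$, and then
$v\cdot\omega_1=0$. So the two subspaces meet trivially and
$2d\le n+h+2q$, contrary to hypothesis.

Therefore $F\subset\T_1$. Since $|K+L|$ has no base points, Lemma
\ref{relations} shows that the $(1,1)$-part of $\T_1$ has rank at least
$d$. So $\T_1$ has rank at least $d+h$, which exceeds half of $n+2h$.
Hence $\T_1$ is the only irreducible local subsystem of its rank. It is
thus stable under $\operatorname{Aut}(\C)$ and is defined over $\Q$.
Then it contains $H^{0,2}$ as well.
\end{proof}

It follows that $\Phi$ maps $\T$ isomorphically to a subvariation
$\T'\subset H'$. By Schur's lemma it multiplies the cup product on $\T$
by a non-zero constant. So, when $F$ and $F'$ are identified by $\Phi$,
the forms $b_Q$ and $b'_Q$ differ by that constant.

\begin{lemma}
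For general $y$ the surface $X'_y$ has non-constant $j$-invariant.
\end{lemma}
\begin{proof}
If not, then $j'$ is a function on $Y$. Restrict to a hypersurface on
which it is constant. There $L'$ is a flat sub-bundle of $\sV'$, and its
cohomology is a flat isotropic subspace of $H'_\C$ that contains $F'$.
So every $b_Q$ vanishes on a hyperplane in $\Theta$. Taking $Q$ with no
zero on $Z$ gives $d-1\le n/2$, which is false.
\end{proof}

So Section \ref{derivative} applies to both families. Since $\chi\ge3$,
the systems $|K+L|$ and $|K'+L'|$ are very ample. By means of $\Phi$
they embed $C$ and $C'$ in the same $\PP^{h-1}$, with degree $h+q-1$.

\begin{lemma}\label{quadrics}
If $\chi\ge4$ and $C\ne C'$, then the quadrics through $C'$ cut out on
$C$ a non-empty linear system with at most $k$ base points.
\end{lemma}
\begin{proof}
Let $\Gamma$ and $\Gamma'$ be the sections of $C$ and $C'$ by a general
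hyperplane. The monodromy on each is the full symmetric group
\cite[Ch.~III, \S1]{ACGH}. The dual hypersurfaces of $C$ and $C'$ are
distinct, by biduality. So a small loop around a general point of one of
them acts as a transposition on one section and trivially on the other.
Hence the monodromy on $\Gamma\cup\Gamma'$ is the product of the two
symmetric groups.

Both $\Gamma$ and $\Gamma'$ span the hyperplane. So for each $i\le h-1$
there is a spanning set with $i$ points in $\Gamma$ and $h-1-i$ points
in $\Gamma'$, and by monodromy every such set spans. Thus
$\Gamma\cup\Gamma'$ is in linearly general position in $\PP^{h-2}$. By
Castelnuovo's argument \cite[Ch.~III, \S2]{ACGH} it imposes at least
$2h-3$ conditions on quadrics, and $C\cup C'$ imposes at least
$h+(2h-3)$.

The curve $C'$ imposes at most $h^0(2K'+2L')=2h+q-1$ conditions. So the
quadrics through $C'$ cut out a space of sections on $C$ of dimension at
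least $h-q-2=\chi-3$. By the theorems of Riemann--Roch and Clifford its
moving part has degree at least $\chi-4+\min(q,\chi-4)$. The total
degree is $2\chi+4q-4$, so there are at most
$\max(h+2q+1,4q+4)\le k$ base points.
\end{proof}

\begin{proposition}\label{sameC}
There are isomorphisms $\sC\cong\sC'$ over $Y$ and $L\cong L'$ under
which $\Phi$ is the identity on $H^0(C,K+L)$.
\end{proposition}
\begin{proof}
If $(h,q)=(2,0)$ then $C=\PP^{h-1}=C'$. Otherwise $\chi\ge4$. Suppose
that $C\ne C'$ and let $Q$ be a general quadric through $C'$. By
Proposition \ref{yukawa} we have $b'_Q=0$, so $b_Q=0$. Corollary
\ref{isotropic} and Lemma \ref{quadrics} now give $2d\le n+k$, which is
false. So $C=C'$, and both $K+L$ and $K+L'$ are $\mathcal O(1)$.

These identifications are algebraic over $Y$. Indeed, Gauss--Manin
connexions have regular singularities, and a flat morphism between
algebraic connexions with regular singularities is algebraic \cite{D1}.
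\end{proof}

\section{A normal function and its derivative}\label{normal}

Make the identifications of Proposition \ref{sameC}. Let
$U\subset\sC$ be the complement of the special sections of both
families. We can assume that $U\to Y$ is topologically locally trivial.
For $x\in U_y$ there is a residue sequence
\begin{equation}\label{residue}
0\to H\to H^1(C_y-\{x\},\iota_*\V)\to\V_x\to0,
\end{equation}
and these form an exact sequence of local systems on $U$.

Let $p:H\to\T$ be the orthogonal projection, and let $p':H'\to\T$ be the
orthogonal projection to $\T'$ followed by $\Phi^{-1}$. Take the direct
sum of \eqref{residue} and its analogue for $X'$, and push it out along
$(p,-p')$. The result is an extension
$$0\to\T\to\E\to\V\oplus\V'\to0$$
of local systems on $U$. Let $\sE$ be the corresponding algebraic
connexion with regular singularities.

Let $M$ be the variety of pairs $(x,r)$ with $x\in U$ and
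$0\ne r\in L_x$, so that $\dim M=d+2$. Given $(x,r)$ over $y$, there is
a form $\psi\in H^0(C_y,K+L+x)$ with residue $r$, because
$H^1(K+L)=0$. It has a class $[\psi]$ in the middle term of
\eqref{residue}, and a class $[\psi]'$ in the analogous group for $X'$.
Define $\Psi(x,r)$ to be the image of $([\psi],[\psi]')$ in $\sE$. A
holomorphic form contributes zero, so $\Psi$ does not depend on the
choice of $\psi$. Since $[\psi]$ and $[\psi]'$ are algebraic de Rham
classes, $\Psi$ is an algebraic section of $\sE$ over $M$.

\begin{proposition}\label{kernel}
At every point of $M$ the kernel of $\nabla\Psi:T_M\to\sE$ contains a
vector whose image in $T_Y$ is not zero.
\end{proposition}
\begin{proof}
Fix $(x,r)$ over $y$. For $v\in\Theta$ put $D_v=\sL_v-\sL'_v$ and
$\zeta_v=\tilde v-\tilde v'$. The meromorphic vector field $\zeta_v$ is
tangent to $C$. So $D_v\alpha$ depends only on the restriction of
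$\alpha$ to $C$, and
\begin{equation}\label{leibniz}
D_v(g\alpha)=g\,D_v\alpha+(\zeta_v\alpha)\,dg
\end{equation}
for every rational function $g$ on $C$.

Let $B$ be a general effective divisor of degree $q$. There is a
function $g\in H^0(\mathcal O_C(B+x))$ with a pole at $x$. For each
mobile point $a$ the bundle $K+L-B-x-a$ is general of degree
$\chi+q-4\ge q-1$, and so is non-special. Hence there are forms
$$\omega_0\in H^0(K+L-B-x),\qquad\omega_1\in H^0(K+L-B)$$
such that $\omega_0$ has no zero on $Z$ and $\omega_1(x)\ne0$. Then
$\omega_2=g\omega_0$ is holomorphic, and $\psi=g\omega_1$ has a simple
pole at $x$ and no other pole. Scale $g$ so that the residue is $r$.

Consider the space
$$\Pi=\{(v,u)\in\Theta\oplus\Theta:
v\cdot\omega_1=u\cdot\omega_0\text{ in }J\}.$$
Its dimension is at least $2d-n>k\ge h+2$. Take $(v,u)\in\Pi$. By Lemma
\ref{relations} the class $\nabla_v\omega_1-\nabla_u\omega_0$ lies in
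$F$. Applying $\Phi$, we see that the three conditions of that lemma
hold for the second family too. So the forms
$\sL_v\omega_1-\sL_u\omega_0$ and $\sL'_v\omega_1-\sL'_u\omega_0$ are
holomorphic. They correspond under $\Phi$, so they are equal:
\begin{equation}\label{equal}
D_v\omega_1=D_u\omega_0.
\end{equation}

Next consider the rational section
$\rho=\zeta_v\omega_1-\zeta_u\omega_0$ of $L$. Near any point $a$ it
differs by a holomorphic section from
$$(\zeta_{v,a}\omega_1-\zeta_{u,a}\omega_0)
-(\zeta'_{v,a}\omega_1-\zeta'_{u,a}\omega_0).$$
Both brackets are holomorphic, since $v\cdot\omega_1=u\cdot\omega_0$ in
both $J$ and $J'$ and $\mu_a\ge e-1$ at mobile points. So $\rho$ defines
a linear map $\Pi\to H^0(C,L)$. Now $h^0(L)\le\chi+1\le h+2$, so there
is a non-zero $(v,u)\in\Pi$ with $\rho=0$. We have $v\ne0$, because
$\omega_0$ has no zero on $Z$. By \eqref{leibniz} and \eqref{equal},
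\begin{equation}\label{third}
D_v\psi-D_u\omega_2=g(D_v\omega_1-D_u\omega_0)+\rho\,dg=0.
\end{equation}

Choose an arc $y_t$ in $Y$ with tangent vector $v$, and lift it to an
arc $x_t$ through $x$ on which $j$ is constant. Extend $\psi$ to forms
$\psi_t\in H^0(C_{y_t},K+L+x_t)$. Scale them so that their residues
$r_t$ are constant with respect to the generator of $L$ with periods
$(1,\tau)$. Then $\sL_v\psi$ has no pole at $x$. The form
$$\beta=\sL_v\psi-\sL_u\omega_2$$
has no pole at a mobile point $a$ either. This follows from
\eqref{local} and \eqref{periods}, because $v(t_a)\psi-u(t_a)\omega_2$
equals $g(v(t_a)\omega_1-u(t_a)\omega_0)$ and so vanishes to order
$\mu_a$. Therefore $\beta\in F$. By \eqref{third} we also have
$\beta=\sL'_v\psi-\sL'_u\omega_2$. So \eqref{GM} shows that along the
arc $(x_t,r_t)$, at $t=0$,
$$\nabla[\psi]=\nabla_u[\omega_2]+[\beta]\in\T_\C,\qquad
\nabla[\psi]'=\Phi(\nabla_u[\omega_2]+[\beta]).$$
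Hence $\nabla\Psi$ vanishes on the tangent vector to this arc.
\end{proof}

\section{Recovering the surface up to isogeny}\label{isogeny}

The next lemma is in the spirit of the Ax--Schanuel theorem for
connexions of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}.
Theorems of that type have been used to compute the ranks of normal
functions; see for example \cite{KT}. We give a direct proof, by
\'E.~Cartan's method of differential invariants.

\begin{lemma}\label{cartan}
Let $\sE$ be an algebraic vector bundle with an integrable algebraic
connexion on a smooth irreducible variety $M$. Let $\Psi$ be an
algebraic section such that $\nabla\Psi:T_M\to\sE$ has constant rank
$m$. Regard $\Psi$ as a map $\widetilde\Psi:\widetilde M\to E$ from the
universal cover to the space of its flat sections, and put
$$\fh=\{A\in\End E:A\widetilde\Psi(p)\in\im d_p\widetilde\Psi
\text{ for all }p\in\widetilde M\}.$$
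Suppose that $\fh$ consists of scalars. Then for general $p\in M$ there
are a smooth connected variety $R$, a morphism $R\to M$ and a point of
$R$ over $p$ such that
\begin{enumerate}
\item the image of the tangent space to $R$ at that point contains
$\ker\nabla\Psi$, and
\item the monodromy of $\sE$ on $R$ consists of scalars.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the irreducible variety of pairs $(p,\phi)$, where $p\in M$
and $\phi:\sE_p\to E$ is an isomorphism. Its pull back to $\widetilde M$
is $\widetilde M\times GL(E)$, and the slices $\widetilde M\times\{g\}$
are the leaves of an algebraic foliation $\mathcal H$ on $P$. The
morphism $P\to E$ given by $\phi(\Psi(p))$ becomes
$(p,g)\mapsto g\widetilde\Psi(p)$. Call its co-ordinates
$u_1,u_2,\ldots$.

Let $\Sigma_p$ be the germ at $\widetilde\Psi(p)$ of the image of a
small neighbourhood of $p$. It is smooth of dimension $m$. On a dense
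open subset of $P$ there are algebraic vector fields
$\partial_1,\dots,\partial_m$, tangent to $\mathcal H$, such that
$\partial_iu_l=\delta_{il}$ for $l\le m$. On this subset $g\Sigma_p$ is
a graph over the first $m$ co-ordinates. Its base point and its
derivatives of all orders are the values at $(p,g)$ of the algebraic
functions $\partial^\alpha u_l$. These functions are killed by the
vectors in $\mathcal H$ that lie over $\ker\nabla\Psi$.

Choose a maximal algebraically independent set of these functions and
shrink $P$ so that their differentials are independent. Let $R$ be a
connected component of one of their common level sets. Then $R$ is
smooth and satisfies (1). The differential of every $\partial^\alpha u_l$
lies in the span of the chosen differentials, so all these functions are
constant on $R$. That is, the germ $g\Sigma_p$ is constant on $R$.

Let $(p_t,g_t)$ be an arc in $R$, so that
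$g_0^{-1}g_t\Sigma_{p_t}=\Sigma_{p_0}$. By analytic continuation, for
all small $t$ the map $g_0^{-1}g_t\widetilde\Psi$ sends a fixed
neighbourhood of $p_0$ into a fixed representative of $\Sigma_{p_0}$.
Differentiating at $t=0$ shows that $A=g_0^{-1}\dot g_0$ satisfies the
condition defining $\fh$ near $p_0$, and hence on all of $\widetilde M$.
So $A$ is a scalar, and $g$ is locally constant on $R$ modulo scalars.
Since $\phi$ is single-valued on $R$, this proves (2).
\end{proof}

Return to the section $\Psi$ of Section \ref{normal}, and shrink $M$ so
that $\nabla\Psi$ has constant rank. The local systems $\V$ and $\V'$
are absolutely irreducible on $U_y$, because $j$ and $j'$ are not
constant.

\begin{lemma}\label{scalars}
If $\V_\C$ and $\V'_\C$ are not isomorphic on $U_y$, then $\fh$ consists
of scalars.
\end{lemma}
\begin{proof}
Write $T\subset E$ and $\bar E=E/T=V\oplus V'$ for the complexified
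stalks, and put $\fu=\Hom(\bar E,T)\subset\End E$. Let $G$ be the
Zariski closure of the monodromy group of $\sE$, which is the same on
$M$ as on $U$. Let $G_0$ be the normal subgroup that comes from
$\pi_1(U_y)$. Then $G_0$ acts trivially on $T$, while $V$ and $V'$ are
distinct irreducible $G_0$-modules. Since $G$ acts irreducibly on $T$,
the only $G$-stable subspaces of $\fu$ are
$$0,\quad\Hom(V,T),\quad\Hom(V',T),\quad\fu.$$

We first show that $\fu\subset\operatorname{Lie}G$. The kernel of
$G_0\to GL(\bar E)$ is $1+\fu_0$ for some $G$-stable subspace $\fu_0$ of
$\fu$. If $\fu_0\ne\fu$, then by symmetry we can assume that
$\fu_0\subset\Hom(V',T)$. Then $G_0$ acts on the inverse image of $V$ in
$E$ through its image in $GL(\bar E)$, which is reductive. So the
push-out of \eqref{residue} to $T$ splits over $U_y$.

Now the dual of the middle term of \eqref{residue} is the relative group
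$H^1(C_y,\{x\};\iota_*\V)$. A form $\omega\in F$ lifts to this group by
the choice of a germ of a primitive of $\omega$ at $x$, and the
monodromy in $x$ is analytic continuation of that primitive. So the
splitting gives every $\omega\in F$ a single-valued primitive on $U_y$.
This is absurd, because $H\to H^1(U_y,\V)$ is injective. Therefore
$\fu_0=\fu$.

The subspace $\fh$ is stable under conjugation by the monodromy group,
and so by $G$. Hence $[\fu,\fh]\subset\fh$. The components of $\Psi$ in
$V$ and $V'$ are given by $r$ and are both non-zero. So if the
$G$-stable subspace $\fh\cap\fu$ were non-zero, then
$\im d\widetilde\Psi$ would contain $T$. But
$\dim T\ge d+2h>\dim M$. Therefore $\fh\cap\fu=0$.

Let $A\in\fh$. For every $B\in\fu$ the element $[B,[B,A]]=-2BAB$ lies in
$\fh\cap\fu$ and so vanishes. Taking $B$ of rank one shows that $A$
preserves $T$. Then $[A,B]$ lies in $\fh\cap\fu$ and vanishes too, for
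every $B\in\fu$. So $A$ acts on $T$ and on $\bar E$ by the same scalar
$c$. Finally $1\in\fh$, because $\Psi$ is homogeneous of degree one in
$r$. So $A-c\in\fh\cap\fu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{technical}]
Suppose that $\V_\C\not\cong\V'_\C$ on $U_y$, and take $R$ as in Lemma
\ref{cartan}. The monodromy of $\T$ on $R$ is scalar and orthogonal, so
it lies in $\{\pm1\}$. A polarized variation of Hodge structure with
finite monodromy on an algebraic variety is locally constant, by the
theorem of the fixed part \cite[7.22]{Sch}. So $\nabla_vF\subset F$ for
the non-zero vector $v\in\Theta$ given by Proposition \ref{kernel}. By
Lemma \ref{relations} every $v(t_a)$ is then zero, which contradicts
effectivity.

So $\V_\C\cong\V'_\C$ on $U_y$, for every $y$. By the theorem of the
fixed part again, $\Hom_{U_y}(\V,\V')$ is a rational Hodge structure of
dimension one and weight zero. It is therefore of type $(0,0)$, and a
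multiple of a generator is induced by an isogeny.
\end{proof}

\section{Torelli in codimension $4\chi$}\label{proofs}

The Jacobian elliptic surfaces with given $h$ and $q$ are the members of
finitely many families with constant Kodaira types. The theorem of
Cattani, Deligne and Kaplan \cite{CDK} states that the Hodge classes in
a polarized integral variation of Hodge structure on an algebraic
variety are parametrized by countably many algebraic varieties, each
finite over the base. So the triples $(X,X',\Phi)$, where $\Phi:H\to H'$
is a morphism of rational Hodge structures, are parametrized by
countably many varieties, along each of which $\Phi$ is flat.

Fix a countable algebraically closed field $\F\subset\C$ over which
these varieties and their families of surfaces are defined. For
$X\in\sje$ let $d(X)$ be the dimension of the smallest $\F$-subvariety
of $\sje$ through $X$.

\begin{proposition}\label{pointwise}
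Assume \eqref{range}. If $2d(X)>n(X)+k$, then every partner $X'$ of $X$
is isogenous to $X$. If moreover $T(X')$ is Hodge isometric to $T(X)$,
then the degree of every isogeny between them is a square.
\end{proposition}
\begin{proof}
Extend the isomorphism $T(X)\to T(X')$ by zero on the orthogonal
complement to get $\Phi$. Let $Y_1$ be the smallest $\F$-subvariety of
the parameter space through $y_1=(X,X',\Phi)$. The points of $Y_1$ where
the two surfaces are related by an isogeny of degree $\ell$ form a
constructible set defined over $\F$. This set contains $y_1$ if and only
if it is dense.

Cut $Y_1$ by general hyperplanes through $y_1$ to get an irreducible
subvariety $Y\ni y_1$ of dimension $d(X)$ that is generically finite
over $\sje$. No proper $\F$-subvariety of $Y_1$ contains $Y$. By Theorem
\ref{technical} isogenies of some fixed degree occur on a dense subset
of $Y$. So they occur on a dense subset of $Y_1$, and hence at $y_1$.

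If the given isomorphism is an isometry, then $\Phi^*\Phi$ is idempotent
at $y_1$ and so along $Y$. By Lemma \ref{irreducible} every flat
endomorphism of $H$ preserves $\T$ and acts on it as a rational scalar.
So $\Phi$ is an isometry on $\T$. An isogeny of degree $\ell$ at $y_1$
spreads out over a generically finite cover of $Y$. There it induces an
isomorphism $\Phi_1:H\to H'$ that multiplies the cup product by $\ell$.
Then $\Phi_1^{-1}\Phi$ acts on $\T$ as some $c\in\Q$, and $c^2\ell=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{families}]
Enlarge $\F$ so that the given subvariety is defined over it. Then its
very general point has $d(X)=d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{polarized} and Theorem \ref{main}]
The surfaces with $d(X)\le(N+k)/2$ lie in countably many subvarieties of
dimension at most $(N+k)/2$. Suppose that $d(X)>(N+k)/2$ and that $X'$
is a partner of $X$. By Proposition \ref{pointwise} there is a cyclic
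isogeny $X\to X'$, of degree $\ell$ say. Since $d(X)>4\chi+2q-2$, Lemma
\ref{cyclic} gives $\ell\le2$. So either $X'\cong X$ or $X$ has a
section of order $2$. In the isometric case $\ell$ is a square, so
$\ell=1$. This proves the corollary.

Now assume that $h\ge2q+2$. Then \eqref{range} holds and
$$(N-k)/2=4\chi+\tfrac12(h-2q-2),$$
so we have proved (3). Since (1) follows from (2) and (3), it remains to
prove (2).

We have $\chi\ge q+3$, so $2L$, $4L$ and $6L$ are very ample and
non-special for every $L$ of degree $\chi$. The members of $\sI$ have
equations
$$y^2=x(x^2+ax+b),\qquad a\in H^0(2L),\quad b\in H^0(4L).$$
So $\sI$ is irreducible, and its codimension is
$h^0(6L)-h^0(2L)=4\chi$. A general $X\in\sI$ has fibres $I_2$ at the
zeros of $b$ and fibres $I_1$ at the zeros of $a^2-4b$. Its quotient
$X'$ by the section of order $2$ is a partner on which these types are
exchanged. So an isomorphism $X\cong X'$ would give an automorphism of
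$C$ that carries the first divisor to the second. For fixed $b$ the
divisors of $a^2-4b$ form a family of dimension at least
$h^0(2L)-1\ge6$, while $\dim\operatorname{Aut}C\le3$. So
$X'\not\cong X$ in general.
\end{proof}

\section{The failure of global Torelli}\label{failure}

Let $P(X)\subset H^2(X,\Z)$ be the orthogonal complement of the section
and all the fibre components. The Leray spectral sequence identifies
$P(X)$ with $H^1(C,\iota_*\V_\Z)$ \cite[\S1]{CZ}. The Hodge structure
and the cup product on $P(X)_\Q$ depend only on the polarized variation
$\V$, and they are unchanged by direct image under a finite map of
curves \cite{Z}.

\begin{proof}[Proof of Theorem \ref{false}(1)]
Let $S\to\PP^1$ be the rational elliptic surface $y^2=x^3-3x+2t$. It has
$j=1728/(1-t^2)$, with fibres $I_1$ at $t=\pm1$ and $II^*$ at $\infty$.
Let $\bS$ be its integral local system. The monodromy at $\infty$ has
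order $3$ on $\bS/2$, so $H^0$ and $H^2$ of $\iota_*(\bS/2)$ vanish. The
Euler characteristic of this sheaf is $-2+1+1=0$, so $H^1$ vanishes as
well.

Let $e_1,\dots,e_4$ be an orthonormal basis of $\Q^4$. The vectors
$e_i'=\frac12(e_1+e_2+e_3+e_4)-e_i$ form another one. Let $\Lambda_1$
and $\Lambda_2$ be the lattices spanned by these two bases. The sets
$\{\pm e_i\pm e_l\}_{i\ne l}$ and $\{\pm e'_i\pm e'_l\}_{i\ne l}$ are
the same root system of type $D_4$, and its root lattice $\Lambda_0$ has
index $2$ in both $\Lambda_1$ and $\Lambda_2$. In either basis, each
reflexion in the Weyl group $W$ exchanges two vectors up to sign and
fixes the other two. Let $s_1,\dots,s_4$ be the reflexions in $e_1-e_2$,
$e_2-e_3$, $e_3-e_4$ and $e_3+e_4$. Then $s_1$ and $s_3$ permute each
basis without signs.

Consider the word $u\,s_2s_2(s_4s_4)^q$, where $u$ is $s_1s_1s_3s_3$,
$s_1s_3s_3$ or $s_1s_3$ according as $\chi$ is $4$, $3$ or $2$. Its
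$2q+2+\chi$ letters generate $W$. Take them as the local monodromies at
the same number of general points $b_l\in\mathbb A^1$. This makes each
$\Lambda_i$ into a local system, whose monodromy at $\infty$ is $1$,
$s_1$ or $s_1s_3$.

For $i=1,2$ the four co-ordinate axes of $\Lambda_i$ define a connected
cover $\pi_i:C_i\to\PP^1$ of degree $4$. By Hurwitz's formula $C_i$ has
genus $q$. We have $\Lambda_i=\pi_{i*}\eta_i$, where $\eta_i$ is a local
system of rank one that is unramified on all of $C_i$. Let $X_i\to C_i$
be the relatively minimal model of the quadratic twist of $\pi_i^*S$ by
$\eta_i$. It has eight fibres $I_1$, together with $4II^*$,
$2II^*+IV^*$ or $2IV^*$. So its Euler number is $12\chi$, and
$$P(X_i)=H^1(\PP^1,\iota_*(\bS\otimes\Lambda_i)).$$

We claim that the sequence
$$0\to\iota_*(\bS\otimes\Lambda_0)\to\iota_*(\bS\otimes\Lambda_i)
\to\iota_*(\bS/2)\to0$$
is exact. Only surjectivity at the bad points is in question. At $b_l$
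it holds because the reflexion fixes a basis vector of $\Lambda_i$. At
$\pm1$ the stalk of $\iota_*(\bS/2)$ is generated by the vanishing
cycle, and at $\infty$ it is zero. This proves the claim. So both
$P(X_1)$ and $P(X_2)$ equal $H^1(\PP^1,\iota_*(\bS\otimes\Lambda_0))$.
The resulting map $P(X_1)\to P(X_2)$ is a Hodge isometry, because the
polarized variation $\bS\otimes\Lambda_i\otimes\Q$ does not depend on
$i$.

The even unimodular lattice $H^2_{prim}(X_i,\Z)$ contains
$P(X_i)\oplus R$ with finite index, where $R$ is the negative definite
root lattice $E_8^4$, $E_8^2\oplus E_6$ or $E_6^2$. The discriminant
form of $R$ is anisotropic, so $R$ is primitive. The isometries of this
form are the signed permutations of the factors $\Z/3$, so they all lift
to $R$. Hence we can choose an isometry of $R$ that matches the two
glueings. This extends $P(X_1)\to P(X_2)$ to a Hodge isometry of the
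lattices $H^2_{prim}$. It extends further to $H^2$ by matching the
sections and the fibres.

Both surfaces have Kodaira dimension one, so an isomorphism $X_1\to X_2$
would induce an isomorphism $C_1\to C_2$ that preserves $j$. This would
identify $\pi_1$ with $\pm\pi_2$, and the sign would be $+$ because the
$b_l$ are general. The actions of $W$ on the two sets of axes would then
have the same kernel. But $s_3s_4$ preserves each axis $\Q e_i$ and
sends $e'_1$ to $-e'_2$. So $X_1\not\cong X_2$.
\end{proof}

\begin{remark}\label{sharp}
Take $\chi=4$ and $q=1$. The surfaces $X_1$ have $d=8$ moduli, and
$n=k=8$. The local monodromies at the $b_l$ already permute the sheets
of $\pi_1$ transitively, so $X_1$ has the same projective monodromy
group as $S$, namely $PSL_2(\Z)$. Hence $X_1$ has no cyclic isogeny of
degree greater than one, and it is not isogenous to $X_2$. So Theorem
\ref{families} can fail when $2d=n+k$.
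\end{remark}

\begin{proof}[Proof of Theorem \ref{false}(2)]
Put $A=cz(z-1)^{2\chi-1}$, with $c\in\C$ general, and let $X_0\to\PP^1$
be given by $y^2=x(x-1)(x-A)$. Let $X_1$ and $X_2$ be its quotients by
the sections $(1,0)$ and $(A,0)$. The singular fibres are as follows,
where the last column stands for $2\chi$ points.
$$\begin{array}{c|cccc}
 &z=0&z=1&z=\infty&A=1\\\hline
X_0&I_2&I_{4\chi-2}&I_{4\chi}&I_2\\
X_1&I_4&I_{8\chi-4}&I_{2\chi}&I_1\\
X_2&I_1&I_{2\chi-1}&I_{8\chi}&I_1
\end{array}$$
Since $h\ge2$ the elliptic fibrations are canonical, so
$X_1\not\cong X_2$.

Each lattice $P(X_i)$ has rank $2\chi-1$. Its discriminant is, up to
sign, the product of the numbers of components of the fibres divided by
the square of the number of torsion sections \cite{Mi}. The torsion of
odd order is the same for all three surfaces; call its order $o$ and put
$D=2\chi(2\chi-1)/o^2$. Since neither $A$ nor $A-1$ is a square, $X_0$
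has no section of order $4$. So the discriminant of $P(X_0)$ is
$2^{2\chi-1}D$.

The surface $X_1$ has the equation $y^2=x(x^2-2(2-A)x+A^2)$, on which
$(-A,2\sqrt{-1}A)$ has order $4$. The surface $X_2$ has a section of
order $2$. So $P(X_1)$ and $P(X_2)$ have discriminant at most $D$. Pull
back by the isogeny is a morphism of Hodge structures
$P(X_i)\to P(X_0)$ that doubles the cup product, and comparison of
discriminants shows that it is bijective. Composing gives a Hodge
isometry $P(X_1)\to P(X_2)$, which restricts to the transcendental
lattices.
\end{proof}

\end{document}
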